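\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Best Choice under a Hidden Cut:\\ Cancelling a Uniform Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par Gnedin showed that two best-choice problems for the planar Poisson process, one with a hidden vertical cut and
one with a hidden horizontal cut, are governed by the same Markov chain and have the same value. We give a short
proof that treats both problems at once. In each, the area that matters is the area seen by the observer times an
independent uniform factor. Cancelling this factor identifies the chain as $y\to(yU-E)_+$. The optimal policy and
its value then follow without dynamic programming or differential equations.

\section{Introduction}

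The full-information problem of Gilbert and Mosteller \cite{GM} asks for a rule that stops at the largest of $n$
independent uniform observations with the greatest possible probability. Petruccelli \cite{Pet} studied a variant in
which the location of the uniform distribution is unknown. Porosi\'nski \cite{Por1} studied another, in which the
number of observations is uniform on $\{1,\ldots,n\}$. The two variants have the same optimal thresholds and the
same limiting value $v_P=0.43517\ldots$, see \cite{Por2,Sam}. Samuels \cite{Sam} accounted for the thresholds, but
the equality of the values remained puzzling.

\par Gnedin \cite{Gn} explained it by finding Poisson versions whose values agree exactly. A planar Poisson process
(PPP) of unit intensity in $R=[0,1]\times[0,t]$ is revealed from left to right, and the observer may stop at an atom
at the moment it appears. She wins if this is the highest atom of a random subrectangle $D$, which is independent of
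the PPP and is not shown to her.

\begin{itemize}
\item[(VC):] {\it Vertical cut.} Here $D=[0,V]\times[0,t]$ with $V$ uniform on $[0,1]$. The observer learns $V$ only
when the scan reaches it.
\item[(HC):] {\it Horizontal cut.} Here $D=[0,1]\times[0,H]$ with $H$ uniform on $[0,t]$. As each atom appears, the
observer is told on which side of $H$ it lies.
\end{itemize}
Write $u(t)$ and $w(t)$ for the respective optimal winning probabilities. The main result of \cite{Gn} is that
\begin{equation}\label{uw}
u(t)=w(t)\qquad\mbox{for every } t>0,
\end{equation}
with an explicit formula for the value, and more strongly that the two problems reduce to stopping one and the same
Markov chain of areas (Theorem 6 there; we use the numbering of the arXiv version).

\par Three proofs are given in \cite{Gn}. Two of them follow the joint evolution of upper and lower records in the
HC-problem, and turn the resulting integro-differential equations into second-order equations already met in the
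VC-problem. The remaining one shows that the chain is determined by the distributions of its number of jumps, using
an infinite Stirling-number inversion and the Stone--Weierstrass theorem. Our proof rests on one observation:
\begin{quote}
the true area left for future records evolves in the same way in both problems, and it is always a uniform fraction
of the visible area. Since a uniform factor can be cancelled, the visible areas evolve in the same way too.
\end{quote}

\par Section 2 carries this out. In Section 3 we deduce (\ref{uw}) and compute the value. Section 4 covers the
$t=\infty$ models. No result of \cite{Gn} is assumed. The theorem concerns the Poisson problems, and we do not
revisit their approximation by discrete-time ones.

\section{True boxes and visible boxes}

\par {\bf 2.1 Prerequisites.} Throughout, $U,U'$ are uniform on $[0,1]$ and $E$ is standard exponential. They are
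independent of each other and of everything else. We need three standard properties of a PPP $\Pi$ in a rectangle.

\begin{itemize}
\item[(a)] Given the $n$ leftmost atoms, the atoms to the right of them form a PPP.
\item[(b)] If the rectangle has area $x$, its part north-east of the leftmost atom has area distributed like
$(x-E)_+U'$, the value $0$ meaning that there is no atom. Indeed, the area scanned before the first atom is
exponential, and the height of this atom is independent and uniform.
\item[(c)] The Mecke formula \cite[Theorem 4.1]{LP}:
$\EE\sum_{a\in\Pi}f(a,\Pi)=\int\EE f(a,\Pi\cup\{a\})\dd a$ for bounded measurable $f$.
\end{itemize}

\par A {\it record} is an atom of $D$ higher than all earlier atoms of $D$. Let $a_k=(\xi_k,\eta_k)$,
$k=1,\ldots,N$, be the records from left to right, and put $a_0=(0,0)$. To win is to stop at $a_N$. With $a_k$ we
associate two rectangles.

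\par The {\it true box} $D_k$ is the part of $D$ north-east of $a_k$. Its area is denoted $X_k$. The leftmost atom of
$D_k$, if there is one, is $a_{k+1}$.

\par The {\it visible box} is $[\xi_k,1]\times[\eta_k,\zeta_k]$. Its area is denoted $Y_k$. In the VC-problem
$\zeta_k=t$. In the HC-problem $\zeta_k$ is the height of the lowest atom above $H$ and to the left of $a_k$, or $t$
if there is no such atom. In the terminology of \cite{Gn}, $Y_k$ is the box area in the first case and the
corange-box area in the second.

\par Set $X_k=Y_k=0$ for $k>N$. The visible boxes are nested, so almost surely
$$t=Y_0>Y_1>\ldots>Y_N>0=Y_{N+1}.$$
Let $\FF_k$ be the observer's information just after $a_k$ appears, or at the end of the scan if $k>N$. Policies may
be randomised, the independent randomisation being included in $\FF_0$. The $\sigma$-fields $\FF_k$ increase, and
$Y_k$ is $\FF_k$-measurable.

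\vskip0.5cm
\par {\bf 2.2 The uniform factor.} The following lemma is all we need to know about the way $D$ is hidden.

\begin{lemma}\label{unif}
In both problems, conditionally on $\FF_k$ and on the event $\{N\geq k\}$, the ratio $X_k/Y_k$ is uniform on
$[0,1]$, and the atoms to the right of $a_k$ form a PPP independent of the cut.
\end{lemma}
{\it Proof.} For $k=0$ this is the definition of the model. Let $k\geq1$, fix $n$, and condition on the positions of
the $n$ leftmost atoms of $R$. The cut is still uniform, and by (a) the remaining atoms form a PPP independent of it.

\par Now condition also on what the observer has been told up to the $n$th atom, and suppose this shows the $n$th
atom to be $a_k$. In the VC-problem she has been told exactly that $V\in(\xi_k,1)$. In the HC-problem she has been
told exactly that $H$ lies between the highest atom reported below it and the lowest atom reported above it (or the
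top side), that is, $H\in(\eta_k,\zeta_k)$. A uniform variable conditioned to lie in an interval is uniform there,
and this conditioning does not involve the remaining atoms. Finally, the ratio $X_k/Y_k$ equals
$$\frac{V-\xi_k}{1-\xi_k}\qquad\mbox{or}\qquad\frac{H-\eta_k}{\zeta_k-\eta_k}\,,$$
respectively. Summing over $n$ completes the proof. $\Box$

\vskip0.5cm
\par {\bf 2.3 Cancellation.} We compute the conditional moments of $X_{k+1}$ in two ways.

\begin{theorem}\label{chain}
In both problems $(Y_k)$ is a Markov chain with respect to $(\FF_k)$, with $Y_0=t$ and transition
\begin{equation}\label{Q}
y\to(yU-E)_+\,.
\end{equation}
In particular, the box-area process of the VC-problem and the corange-box area process of the HC-problem have the
same law.
\end{theorem}
{\it Proof.} Condition on $\FF_k$ and write $y=Y_k$. We may assume $y>0$, since $0$ is absorbing. By Lemma
\ref{unif}, the true box $D_k$ has area distributed like $yU$ and, given the cut, carries a PPP. So by (b),
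$X_{k+1}$ is distributed like $(yU-E)_+U'$. For $m=1,2,\ldots$ this gives
$$\EE\,[X_{k+1}^m\mid\FF_k]=\frac{1}{m+1}\,\EE\,(yU-E)_+^m\,.$$
On the other hand, Lemma \ref{unif} at index $k+1$ gives $\EE\,[X_{k+1}^m\mid\FF_{k+1}]=Y_{k+1}^m/(m+1)$, where both
sides vanish if $N=k$. Hence
$$\EE\,[X_{k+1}^m\mid\FF_k]=\frac{1}{m+1}\,\EE\,[Y_{k+1}^m\mid\FF_k]\,.$$
Thus, given $\FF_k$, the variables $Y_{k+1}$ and $(yU-E)_+$ have the same moments. Both take values in $[0,t]$, so
they have the same distribution. $\Box$

\vskip0.5cm
\par {\large History and Remarks.} The two models, their state variables, the step $x\to(x-E)_+U'$ and the
conditional uniformity of the cut all come from \cite{Gn}. The closest earlier argument is the first proof of
Theorem 6 there, which also identifies the chain through a hidden quantity common to both problems. That quantity is
the {\it number} of future records, and recovering the chain from it takes the inversion formula mentioned above.
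What we add is the use of the hidden {\it area}, for which the inversion is multiplication by $m+1$.

\par That the law of $YU$ determines the law of $Y$ is classical: it is the uniqueness in Khinchin's representation
of unimodal distributions, see \cite[Section V.9]{Feller}. Let $S$ denote the kernel `multiply by a uniform variable'
and $T$ the kernel `subtract an exponential variable and take the positive part', composed from left to right. The
true areas move by $TS$, and the proof says that the kernel $Q$ of the visible areas satisfies $QS=STS$, whence
$Q=ST$. The first relation is an intertwining of the kind studied by Rogers and Pitman \cite{RP}.

\section{The optimal policy and its value}

\par {\bf 3.1 The threshold.} We use the functions
$$J(x)=\int_0^x\frac{e^z-1}{z}\dd z,\qquad I(s)=\int_s^\infty\frac{e^{-z}}{z}\dd z,\qquad
I_2(t,s)=\int_s^t\frac{e^{-z}}{z^2}\dd z .$$
From a state $x>0$ the chain (\ref{Q}) moves to $y\in(0,x)$ with density
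$x^{-1}\int_y^xe^{y-z}\dd z=(1-e^{y-x})/x$. The probabilities that it visits no further positive state, and exactly
one, are therefore
\begin{equation}\label{q01}
\begin{aligned}
q_0(x)&=\frac{1-e^{-x}}{x}\,,\\
q_1(x)&=\int_0^x\frac{1-e^{y-x}}{x}\,q_0(y)\dd y=\frac{-J(-x)-e^{-x}J(x)}{x}\,.
\end{aligned}
\end{equation}
Their ratio is
$$\frac{q_1(x)}{q_0(x)}=\int_0^x\left(1-\frac{e^y-1}{e^x-1}\right)q_0(y)\dd y .$$
It is continuous and strictly increasing, starts from $0$, and tends to $\int_0^\infty q_0=\infty$. So
$\Delta=q_0-q_1$ has a single positive zero $t_P=2.1198\ldots$, and is positive before it and negative after it.

\vskip0.5cm
\par {\bf 3.2 Optimality.} Take any policy in either problem. Put $\tau=k$ if it stops at $a_k$, and $\tau=\infty$ if
it does not stop at a record. Then $\{\tau\leq k\leq N\}\in\FF_k$, and
$$1_{\{\tau=N\}}=1_{\{\tau\leq N\}}-1_{\{\tau\leq N-1\}}
=\sum_{k\geq1}1_{\{\tau\leq k\leq N\}}\left(1_{\{N=k\}}-1_{\{N=k+1\}}\right).$$
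Take expectations, conditioning the $k$th term on $\FF_k$; the interchange is justified by $\EE N\leq t$. By Theorem
\ref{chain},
\begin{equation}\label{bound}
P(\tau=N)=\EE\sum_{k=\tau}^N\Delta(Y_k)\ \leq\ \EE\sum_{k=1}^N\Delta(Y_k)_+\,.
\end{equation}

\par Let $\pi_s$ be the policy that stops at the first record with $Y_k\leq s$. Since $(Y_k)$ decreases, its winning
probability is
\begin{equation}\label{pis}
q_1(t,s)=\EE\sum_{k\geq1}\Delta(Y_k)\,1_{\{0<Y_k\leq s\}}\,.
\end{equation}
For $s=t_P$ this is the upper bound in (\ref{bound}), so $\pi_{t_P}$ is optimal. By Theorem \ref{chain}, the
expectation (\ref{pis}) is the same in the two problems. This proves (\ref{uw}). (The telescoping is the usual
argument for the monotone case of optimal stopping \cite{CRS}.)

\vskip0.5cm
\par {\bf 3.3 The value.} We may evaluate (\ref{pis}) in the VC-problem. An atom placed at $(1-\alpha,t-\beta)$ is a
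record when it lies to the left of $V$ and has no atom to its north-west. This has probability
$\alpha e^{-(1-\alpha)\beta}$, and the visible area is then $y=\alpha\beta$. By (c) and the substitution
$\alpha=y/\beta$,
\begin{equation}\label{mecke}
q_1(t,s)=\int_0^t\frac{e^{-\beta}}{\beta^2}\int_0^{\min(\beta,s)}ye^y\Delta(y)\dd y\dd\beta .
\end{equation}
For $t\leq s$ the policy takes the first record, so the left-hand side is $q_1(t)$. Differentiating in $t$ and
letting $t\uparrow s$ evaluates the inner integral:
$$\int_0^sye^y\Delta(y)\dd y=s^2e^sq_1'(s)=sJ(s)-se^sq_1(s).$$
The last step uses $(sq_1(s))'=e^{-s}J(s)$, which is immediate from (\ref{q01}). Splitting (\ref{mecke}) at
$\beta=s$ now gives
\begin{equation}\label{qts}
q_1(t,s)=q_1(s)+\left(sJ(s)-se^sq_1(s)\right)I_2(t,s),\qquad t\geq s.
\end{equation}
At $s=t_P$ we can replace $q_1(s)$ by $q_0(s)$. For the limit $t\to\infty$ we use $I_2(\infty,s)=e^{-s}/s-I(s)$.
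Altogether we have proved the following.

\begin{theorem}\label{value}
For every $t>0$, each threshold policy $\pi_s$ has the same winning probability in the VC- and HC-problems, and
$\pi_{t_P}$ is optimal in both. With $s=t_P$,
$$u(t)=w(t)=\begin{cases}
q_1(t), & t\leq s,\\[1mm]
\dfrac{1-e^{-s}}{s}+\left(sJ(s)-e^s+1\right)I_2(t,s), & t\geq s.
\end{cases}$$
As $t\to\infty$ the common value tends to Petruccelli's constant
$$v_P=e^{-s}J(s)+\left(e^s-1-sJ(s)\right)I(s)=0.43517\ldots$$
\end{theorem}

\par {\large Remark.} Formula (\ref{qts}) and the limit agree with \cite[Section 3.1]{Gn}. In the arXiv version, the
display specialising (\ref{qts}) to $s=t_P$ has a superfluous factor $se^s$.

\vskip0.3cm
\par {\large Remark.} The value $u(t)$ is unchanged if the observer is never told that $V$ has been passed. Less
information cannot help her, and running $\pi_{t_P}$ as though $V$ were still ahead wins on the same event as before.

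\section{Complements: infinite rectangles}

\par {\bf 4.1 A distributional identity.} The infinite VC-model is the PPP in $[0,1]\times(-\infty,0]$ with a uniform
vertical cut. The infinite HC-model is the PPP in $[0,1]\times{\mathbb R}$ with the cut at height $0$. Records and
visible boxes are defined as before. List the visible areas from the last record backwards, as $B_1<B_2<\ldots$ in
the first model and $C_1<C_2<\ldots$ in the second.

\vskip0.3cm
\par {\large Corollary.} {\it The sequences $(B_j)$ and $(C_j)$ have the same law.}

\vskip0.3cm
\noindent{\it Proof.} Restrict the first model to heights in $[-t,0]$, and the second to heights in $[-tU,\,t(1-U)]$.
Up to a vertical shift, these windows are the VC- and HC-problems of size $t$. An atom in the window is a record of
the window exactly when it is a record of the infinite model. Fix $j$. Almost surely, for all large $t$, the window
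contains the last $j$ records together with their visible boxes. Then $(Y_N,\ldots,Y_{N-j+1})$ equals
$(B_1,\ldots,B_j)$ in the first model and $(C_1,\ldots,C_j)$ in the second. Apply Theorem \ref{chain} and let
$t\to\infty$. $\Box$

\vskip0.3cm
\par {\large Example.} Let $E_1,E_2$ be exponential and $U_1,U_2$ uniform, all independent. In the first model, with
$V=U_1$, the last record has depth $E_1/U_1$ and abscissa $U_1U_2$. In the second it has depth $E_1$ and abscissa
$U_1$, and its visible box reaches up to height $E_2/U_1$. So the case $j=1$ reads
$$\frac{E_1}{U_1}\,(1-U_1U_2)\stackrel{d}{=}\left(E_1+\frac{E_2}{U_1}\right)(1-U_1).$$
The corollary is due to Gnedin \cite[Section 4.5]{Gn}. Gnedin and Marynych \cite{GnMar} later derived identities of
this type from a symmetry of the grid spanned by the records in a quadrant.

\vskip0.5cm
\par {\bf 4.2 The constant $v_P$ as a value.} In the infinite VC-model $B_j\to\infty$, because $B_j$ is at least
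$1-V$ times the depth of the corresponding record. So $\pi_{t_P}$ is well defined, and it wins exactly when
$B_1\leq t_P<B_2$. By the window argument above, this event has probability $\lim_{t\to\infty}u(t)=v_P$.

\par No policy does better. Any policy for the infinite model is a randomised policy for the window of size $t$, the
atoms below $-t$ serving as the randomisation. The two notions of winning agree unless the window contains no record,
which has probability $q_0(t)$. The winning probability is therefore at most $u(t)+q_0(t)$, and this tends to $v_P$.

\end{document}
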